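\documentclass[aps,reprint,notitlepage,floatfix,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Tight Quantification of Energy-Time Entanglement with an Entropic Time-Bandwidth Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultrafast optical gates now resolve photon-pair correlations well enough to violate a time-bandwidth inequality. A violation shows that entanglement is present, and applications need to know how much. Here, we determine the least relative entropy of entanglement compatible with the entropies of the arrival-time difference and the frequency sum, over all two-photon states. It equals $V-1-\ln V$, where $V<1$ is an entropic time-bandwidth product that never exceeds the usual one. For $V\leq1/2$, the same amount can be distilled by operations that preserve positivity of the partial transpose. The bound exceeds the standard entropic bound at every violation. It gives 0.31 ebits per pair for a published optical Kerr shutter measurement, where the standard bound gives zero.
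\end{abstract}

\maketitle

Photon pairs entangled in energy and time carry high-dimensional quantum information through ordinary fiber~\cite{chang}. When their correlations are faster than a photon detector, the arrival times can be resolved by optical gating. This has been done with sum-frequency generation~\cite{maclean} and, by Cameron \emph{et al.}, with a pair of optical Kerr shutters (OKS)~\cite{cameron}. The OKS experiment combined a joint temporal intensity (JTI) with a joint spectral intensity (JSI) to obtain a time-bandwidth product of $0.48\pm0.04$. Separable photons cannot go below one, so the pairs were entangled.

Several methods turn such data into an amount of entanglement. Variances give tight lower bounds on the entanglement needed to prepare a state~\cite{giedke,adesso}, but this cost can be much larger than the entanglement that can be recovered. For the relative entropy of entanglement and for distillation, the standard tool is the entropic bound of Schneeloch and Howland~\cite{sh}, recently used to certify 28 ebits per photon pair~\cite{record}. For a time-bandwidth product $U$ it gives $-\ln(eU)$. As noted in Ref.~\cite{record}, it takes effect only below $1/e\approx0.368$. It therefore assigns nothing to the OKS measurement.

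Gaussian channels suggest that more is available. Pirandola \emph{et al.} bounded the two-way capacities of additive Gaussian noise of variance $\xi<1$ from above by $\xi-1-\ln\xi$~\cite{plob}. Barber and Pirandola recently showed that this rate is achieved by operations that preserve positive partial transpose (PPT)~\cite{barber}. Those results concern Gaussian noise. Gaussian extremality arguments~\cite{wolf} reach other states through their second moments, but they cannot exploit a small entropy. This matters for Lorentzian lines, frequency combs, and peaks with weak broad wings, whose variances are large or infinite.

In this work, we find the optimal replacement for the Schneeloch--Howland bound on the relative entropy of entanglement, given the entropies of the time difference and the frequency sum. We assume neither purity nor Gaussian statistics. The main step is to apply Lieb's sharp inequality for radar ambiguity functions~\cite{lieb} to the typical outcomes of many photon pairs. The same inequality controls the partial transpose of the resulting test, which yields a distillation rate. We also improve the conditional form of the bound, for which the measurements on one photon need no calibration.

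%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The signal (s) and idler (i) photons each have state space $L^2(\mathbb R)$, with arrival time $t$ and frequency $\omega=-i\partial_t$. The observables $\tau=t_s-t_i$ and $\Omega=\omega_s+\omega_i$ commute, and their distributions are marginals of the JTI and JSI. We define
\begin{equation}
U=\Delta\tau\,\Delta\Omega,\qquad V=\frac{e^{h(\tau)+h(\Omega)}}{2\pi e},
\label{products}
\end{equation}
where $\Delta$ is the standard deviation and $h$ is the differential entropy, assumed finite. Logarithms are natural, so one ebit is $\ln2$. A Gaussian has the largest entropy at fixed variance, and hence $V\leq U$. Separable states obey $U\geq1$~\cite{mancini}, the inequality tested in Ref.~\cite{cameron}, and also $V\geq1$~\cite{walborn09}.

We use two measures of entanglement. The relative entropy of entanglement $E_R(\rho)$ is the infimum of $D(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$ over separable $\sigma$~\cite{vedral}, and its value per pair for many pairs is $E_R^\infty(\rho)=\lim_n E_R(\rho^{\otimes n})/n$. For the second measure, let $\Gamma$ denote transposition of the idler side. A channel $\Lambda$ is a PPT operation if $\Gamma\Lambda\Gamma$ is also a channel~\cite{rains}. This class contains all local operations and classical communication (LOCC), and cannot create distillable entanglement from separable states. The PPT-distillable entanglement $E_P(\rho)$ is the supremum of rates $(\ln K)/n$ at which such operations convert $\rho^{\otimes n}$ into a $K$-dimensional maximally entangled state with fidelity tending to one.

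Writing $g(V)=V-1-\ln V$, we will prove that every two-photon state satisfies
\begin{align}
E_R\geq E_R^\infty&\geq g(V) &&\text{if } V<1,\label{main}\\
E_P&\geq g(V) &&\text{if } V\leq1/2,\label{distV}\\
E_P&\geq g(U) &&\text{if } U<1,\label{distU}
\end{align}
and that $g$ cannot be increased at any point of these ranges. Eqs.~\ref{main} and \ref{distV} are the main results. Eq.~\ref{distU} is the form that Refs.~\cite{barber,wolf} would lead one to expect, and we give it a direct proof. In this notation the Schneeloch--Howland bound is $-\ln(eV)=g(V)-V$.

Each lower bound comes from a test on $n$ pairs, meaning an operator $0\leq T\leq1$. Suppose that $\rho^{\otimes n}$ passes with probability $F$, while a state $\sigma$ passes with probability at most $\beta$. Measurement cannot increase relative entropy, so
\begin{equation}
D(\rho^{\otimes n}\|\sigma)\geq F\ln(1/\beta)-\ln2 .
\label{test}
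\end{equation}
We therefore need $F\to1$, with $\beta$ exponentially small for all separable $\sigma$. This includes states in which the $n$ signal photons are entangled with one another, and likewise the idlers.

For $n$ pairs, $\tau$ and $\Omega$ are vectors in $\mathbb R^n$. In the coordinates $t_{s(i)}=\bar t\pm\tau/2$, the frequency sum is $-i\nabla_{\bar t}$. A product $\phi\otimes\chi$ of unit vectors in $L^2(\mathbb R^n)$ thus has joint distribution $|A_{\phi\chi}|^2d\mu$, where $d\mu=d\tau\,d\Omega/(2\pi)^n$ and
\begin{equation}
A_{\phi\chi}(\tau,\Omega)=\int\phi(\bar t+\tfrac\tau2)\,\chi(\bar t-\tfrac\tau2)\,e^{-i\Omega\cdot\bar t}\,d\bar t
\end{equation}
is an ambiguity function. Lieb's inequality~\cite{lieb}, stated for general $n$ in Sec.~3.3 of Ref.~\cite{grochenig}, says that for all unit vectors
\begin{equation}
\int|A_{\phi\chi}|^r\,d\mu\leq(2/r)^n,\qquad 2\leq r<\infty.
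\label{lieb}
\end{equation}
It has been used to bound Wigner-function entropies~\cite{dias,herstraeten} and, together with H\"older's inequality, to limit time-frequency concentration~\cite{grochenig}. We use the latter step. Let $T=1_G(\tau,\Omega)$ project onto a set $G$ of finite measure. For $0<x<1$,
\begin{align}
\langle\phi\chi|T|\phi\chi\rangle
&\leq\mu(G)^{1-x}\Big(\int|A_{\phi\chi}|^{2/x}d\mu\Big)^{x}\nonumber\\
&\leq\mu(G)^{1-x}x^{nx}.
\label{sepbound}
\end{align}
By convexity and continuity, the same bound holds for every separable state.

We choose $G$ from the two measured distributions. Fix $\epsilon>0$, and let $S\subset\mathbb R^n$ be the set on which the density of $\tau$ in $\rho^{\otimes n}$ is at least $e^{-n[h(\tau)+\epsilon]}$. Its volume is at most $e^{n[h(\tau)+\epsilon]}$, and its probability tends to one by the law of large numbers. Define $S'$ in the same way for $\Omega$, and take $G=S\times S'$. The union bound gives $F\to1$, however $\tau$ and $\Omega$ are correlated, and $\mu(G)\leq(e^{1+2\epsilon}V)^n$. Setting $x=V$ and using $(eV)^{1-V}V^V=e^{-g(V)}$, we find
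\begin{equation}
\mu(G)^{1-x}x^{nx}\leq e^{-n[g(V)-2\epsilon]}.
\label{exponent}
\end{equation}
Inserting this in Eq.~\ref{test}, dividing by $n$, and letting $n\to\infty$ and then $\epsilon\to0$ proves Eq.~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A test becomes a distillation channel through a construction of Rains~\cite{rains}. With $\Phi$ the maximally entangled state of dimension $K\geq2$, let
\begin{equation}
\Lambda(X)=\Tr(TX)\,\Phi+\Tr[(1-T)X]\,\frac{1-\Phi}{K^2-1}.
\end{equation}
Its output fidelity on $\rho^{\otimes n}$ is $F$. We have $\Phi^\Gamma=(P_+-P_-)/K$, where $P_\pm$ project onto the symmetric and antisymmetric subspaces, and so
\begin{equation}
\Gamma\Lambda\Gamma(X)=\sum_\pm\frac{\Tr[(1\pm KT^\Gamma)X]}{K(K\pm1)}\,P_\pm .
\end{equation}
Hence $\Lambda$ is a PPT operation whenever the operator norm satisfies $\|T^\Gamma\|\leq1/K$.

To bound this norm, we transpose in the time basis. For a bounded function $q$, the operator $q(\tau,\Omega)$ has the distributional kernel
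\begin{equation}
\delta(\tau-\tau')\int q(\tau,\Omega)\,e^{i\Omega\cdot(\bar t-\bar t')}\frac{d\Omega}{(2\pi)^n}.
\end{equation}
Exchanging $t_i$ and $t_i'$ sends $\tau-\tau'$ to $2(\bar t-\bar t')$, sends $\bar t-\bar t'$ to $(\tau-\tau')/2$, and fixes $\tau+\tau'$. The partial transpose is therefore the identity in $\bar t$ times an operator $W$ in $\tau$, with kernel
\begin{equation}
W(\tau,\tau')=\int q\Big(\frac{\tau+\tau'}2,\Omega\Big)e^{i\Omega\cdot(\tau-\tau')/2}\frac{d\Omega}{(4\pi)^n}.
\label{kernel}
\end{equation}
Take $q=1_G$, for which $W$ is Hilbert--Schmidt. Given unit vectors $f_1,f_2$, put $\phi=f_1^*$ and $\chi(t)=f_2(-t)$. Changing variables to $(\tau\pm\tau')/2$, with Jacobian $2^n$, gives
\begin{equation}
\langle f_1|W|f_2\rangle=\int_G A_{\phi\chi}(2\tau,-\Omega)\,d\mu .
\end{equation}
The ambiguity function now appears to the first power, but with a doubled argument. By Eq.~\ref{lieb}, $\int|A_{\phi\chi}(2\tau,-\Omega)|^rd\mu\leq r^{-n}$ for $r\geq2$. H\"older's inequality with $r=1/x$ then yields
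\begin{equation}
\|T^\Gamma\|\leq\mu(G)^{1-x}x^{nx},\qquad 0<x\leq1/2.
\label{pptbound}
\end{equation}
This is exactly the bound in Eq.~\ref{sepbound}. For $V\leq1/2$ we may again set $x=V$, and Eq.~\ref{exponent} allows $K=\lfloor e^{n[g(V)-2\epsilon]}\rfloor$. Since $F\to1$, Eq.~\ref{distV} follows.

For Eq.~\ref{distU}, we shift and rescale the axes, which is a local unitary operation, so that $\tau$ and $\Omega$ each have mean zero and variance $U$. Let $H=(|\tau|^2+|\Omega|^2)/2$. For one pair and $q=e^{-sH}$ with $\operatorname{Re}s>0$, Eq.~\ref{kernel} is the Mehler kernel
\begin{equation}
\frac1{\sqrt{8\pi s}}\exp\Big[-\frac{s(\tau+\tau')^2}8-\frac{(\tau-\tau')^2}{8s}\Big].
\end{equation}
It is diagonal in the Hermite functions of $\tau/\sqrt2$, with eigenvalues $(1-s)^m/(1+s)^{m+1}$ for $m\geq0$. For $n$ pairs, $\|(e^{-sH})^\Gamma\|=|1+s|^{-n}$. Put $H_0=n(U+\epsilon)$ and $s_0=1/U-1$, and take
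\begin{equation}
T=\max\{0,1-e^{H-H_0}\}=\int_{s_0-i\infty}^{s_0+i\infty}\frac{e^{s(H_0-H)}}{s(1+s)}\frac{ds}{2\pi i}.
\end{equation}
The law of large numbers gives $F\to1$. On the contour, $|1+s|\geq1+s_0$ and $|s(1+s)|\geq|s|^2$, so
\begin{equation}
\|T^\Gamma\|\leq\frac{e^{s_0H_0}}{2s_0(1+s_0)^n}=\frac{e^{-n[g(U)-s_0\epsilon]}}{2s_0},
\end{equation}
which proves Eq.~\ref{distU}.

We next show that all three bounds are tight, using a comparison of Gaussian states in the spirit of Ref.~\cite{plob}. Fix $0<V<1$. Define $a=(t_s+i\omega_s)/\sqrt2$, $b=(t_i+i\omega_i)/\sqrt2$, and, for $0<\eta<1$, the independent oscillators
\begin{equation}
c=\frac{a-\sqrt\eta\,b^\dagger}{\sqrt{1-\eta}},\qquad d=\frac{b-\sqrt\eta\,a^\dagger}{\sqrt{1-\eta}}.
\end{equation}
Let $\gamma_N$ be the product of thermal states of $c$ and $d$ with mean occupations $N$ and $N'$. Up to conjugation, its nonzero normally ordered second moments are
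\begin{align}
(1-\eta)\langle a^\dagger a\rangle&=N+\eta(N'+1),\nonumber\\
(1-\eta)\langle b^\dagger b\rangle&=N'+\eta(N+1),\\
(1-\eta)\langle ab\rangle&=\sqrt\eta\,(N+N'+1).\nonumber
\end{align}
If $\langle a^\dagger a\rangle\langle b^\dagger b\rangle\geq\langle ab\rangle^2$, these are the moments of a classical Gaussian distribution. The state is then a mixture of product coherent states, and is separable. The condition simplifies to $NN'\geq\eta(N+1)(N'+1)$.

For large $M$, choose $N'=M^2$ and $\eta=MN'/[(M+1)(N'+1)]$, so that $\gamma_M$ is separable. Choose $N$ by $(1-\eta)(N+1)=V$. As $M\to\infty$ we have $(1-\eta)M\to1$ and $N/M\to V$, and therefore
\begin{equation}
D(\gamma_N\|\gamma_M)=\ln\frac{M+1}{N+1}+N\ln\frac{1+1/M}{1+1/N}\to g(V).
\end{equation}
Now apply to both states the local channel $b\mapsto\sqrt\eta\,b+\sqrt{1-\eta}\,b_0$, where $b_0$ is an ancillary oscillator in its ground state. Call the outputs $\rho$ and $\sigma$. Then $\sigma$ is separable and $D(\rho\|\sigma)\leq D(\gamma_N\|\gamma_M)$. After the channel, $(\tau+i\Omega)/\sqrt2=\sqrt{1-\eta}\,(c-b_0^\dagger)$. In the state $\rho$, both $\tau$ and $\Omega$ are thus Gaussian with variance $(1-\eta)(N+1)$, and both products in Eq.~\ref{products} equal the prescribed $V$.

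By definition, $E_R(\rho)\leq D(\rho\|\sigma)$. A PPT operation maps $\sigma^{\otimes n}$ to a PPT state, whose overlap with $\Phi$ is at most $\|\Phi^\Gamma\|=1/K$. Eq.~\ref{test} then gives $E_P(\rho)\leq D(\rho\|\sigma)$ as well. Thus $g$ is the exact infimum in each of Eqs.~\ref{main}--\ref{distU}. Rescaling time gives these states any two widths with the prescribed product. When the distributions of $\tau$ and $\Omega$ are Gaussian, no analysis of those two distributions can certify more.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Schneeloch and Howland also give a conditional bound, $-\ln(eV_c)$~\cite{sh}, where
\begin{equation}
V_c=\frac{e^{h(t_s|Y)+h(\omega_s|Z)}}{2\pi e}.
\end{equation}
Here $Y$ and $Z$ are the results of any two idler measurements, which we take to have finitely many outcomes, and the entropies are again finite. Separable states obey $V_c\geq1/2$~\cite{walborn11}, with equality for a transform-limited Gaussian signal photon. We show that every $V_c<1/2$ implies
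\begin{equation}
E_R^\infty\geq\artanh\theta-\theta,\qquad\theta=\sqrt{1-4V_c^2}.
\label{onesided}
\end{equation}
The right side is positive up to the separable limit. It exceeds $-\ln(eV_c)$ by $1-\theta+\ln[(1+\theta)/2]>0$.

To prove this, let $Q_y$ and $R_z$ be the measurement operators for the outcome strings $y$ and $z$ on $n$ idlers. Define sets $S_y$ and $S_z'$ as before, now using the conditional densities and conditional entropies of $t_s$ and $\omega_s$. Their volumes are at most $v=e^{n[h(t_s|Y)+\epsilon]}$ and $v'=e^{n[h(\omega_s|Z)+\epsilon]}$. The tests
\begin{equation}
B=\sum_y1_{S_y}(t_s)\otimes Q_y,\quad B'=\sum_z1_{S'_z}(\omega_s)\otimes R_z
\end{equation}
accept $\rho^{\otimes n}$ with probability tending to one. So does $T=BB'B$, because $(1-B)^2\leq1-B$ implies that $B$ changes a purification of $\rho^{\otimes n}$ by a vector of vanishing norm.

On a product state, $B(\phi\otimes\chi)$ is the vector-valued function $\phi(t)m(t)\chi$, where $m(t)=\sum_y1_{S_y}(t)Q_y$ lies between $0$ and $1$. The weight $w(t)=\|m(t)\chi\|^2\leq\langle\chi|m(t)|\chi\rangle$ satisfies $w\leq1$ and $\int w\,dt\leq v$. In an orthonormal idler basis $|k\rangle$, put $f_{zk}(t)=\phi(t)\langle k|R_z^{1/2}m(t)|\chi\rangle$, so that $\sum_{z,k}|f_{zk}|^2=|\phi|^2w$. Set $r=2/(1+\theta)$ and $r'=2/(1-\theta)$. The Babenko--Beckner inequality~\cite{beckner} for the unitary Fourier transform on $\mathbb R^n$ reads $\|\hat f\|_{r'}^2\leq C^n\|f\|_r^2$, where
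\begin{equation}
C=(2\pi)^{-\theta}\frac{r^{1/r}}{(r')^{1/r'}}=(2\pi V_c)^{-\theta}e^{-\artanh\theta}.
\end{equation}
We obtain a concentration bound of Donoho--Stark type~\cite{donoho},
\begin{align}
\langle\phi\chi|T|\phi\chi\rangle&=\sum_{z,k}\int_{S'_z}|\hat f_{zk}|^2d\omega
\leq C^n(v')^\theta\sum_{z,k}\|f_{zk}\|_r^2\nonumber\\
&\leq C^n(v')^\theta\|\phi\sqrt w\|_r^2\leq C^n(vv')^\theta .
\end{align}
The first inequality combines H\"older with Babenko--Beckner. The second is Minkowski's integral inequality, valid because $r\leq2$. The third is H\"older's inequality with $\int w^{1/\theta}dt\leq v$. The last expression equals $e^{-n(\artanh\theta-\theta-2\theta\epsilon)}$, so Eq.~\ref{test} proves Eq.~\ref{onesided}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

These bounds apply to gated data without deconvolution. A delay scan records the JTI convolved with the transmission profiles of the two shutters. After normalization, this adds an independent random offset to each arrival time, whatever the pump shape and walk-off. A monochromator with a fixed line shape does the same in frequency. Independent noise cannot lower a variance or an entropy, and our bounds decrease as $U$, $V$, and $V_c$ grow. Finite resolution therefore makes them conservative.

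Cameron \emph{et al.} report $\Delta\tau=(340\pm30)$\,fs and $\Delta\Omega=(0.00141\pm0.00002)$\,fs$^{-1}$~\cite{cameron}. With $V\leq U=0.48\pm0.04$, Eqs.~\ref{main} and \ref{distU} give
\begin{equation}
E_R^\infty,\ E_P\ \geq\ 0.31^{+0.07}_{-0.06}\ \text{ebits per pair},
\end{equation}
where the interval comes from evaluating $g$ at $0.44$ and $0.52$. The bound $-\ln(eU)$ is negative throughout that interval. Our figure uses only the published widths. It inherits their Gaussian fits and background subtraction, and the assumption that the JTI and JSI fairly sample the same state.

The gain over Ref.~\cite{sh} is largest for moderate violations, such as those reached with ultrafast gates. It peaks at 0.53 ebits at $V=1/e$ and vanishes as $V\to0$, so our tightness result also shows that the older bound is asymptotically optimal. Three questions remain. First, PPT operations go beyond LOCC. For the LOCC rate guaranteed by $V$ alone, we have shown only that it cannot exceed $g(V)$. Second, Eq.~\ref{lieb} reverses for $r<2$, and we do not know whether Eq.~\ref{distV} extends to $1/2<V<1$. Third, Eq.~\ref{onesided} has the optimal threshold, but we do not claim that its value is optimal.

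In this work, we determined the minimum relative entropy of entanglement of a photon pair at every violation of the entropic time-bandwidth inequality. The same function gives the minimum PPT-distillable entanglement for entropic products up to $1/2$ and for all variance products below one. The joint temporal and spectral measurements that witness energy-time entanglement therefore also quantify it, with no change to the apparatus.

\end{document}
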